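\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\EB}{\mathbb E}
\newcommand{\PB}{\mathbb P}
\newcommand{\RB}{\mathbb R}
\newcommand{\FM}{\mathcal F}
\newcommand{\GM}{\mathcal G}
\newcommand{\EM}{\mathcal E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\title{Optimal Sequential Stopping under Infinite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When simulation output has tail index $\alpha\in(1,2)$, stopping rules based on
the sample mean use about $\eps^{-\alpha/(\alpha-1)}$ observations to reach
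accuracy $\eps$. We determine how much of this cost is necessary. We give a
stopping rule that has finite-sample coverage in a general class of tail models
and is optimal, up to logarithmic factors and a constant factor in the accuracy,
at each regular distribution. We then compute the optimal exponent. If the Mellin
transform of the tail continues analytically outside a closed set $K$, the optimal
expected run length is $\eps^{-2/\omega+o(1)}$, where $\omega$ is the probability
that planar Brownian motion started at $1$ reaches the line $\Re s=\alpha/2$
before it hits $K$. No regularity of $K$ is needed, and the lower bound also holds
for procedures that are only asymptotically valid. The exponent of the sample mean
is optimal only if $K$ contains the entire line $\Re s=\alpha$. One estimator
attains all the corresponding rates without knowing $\alpha$ or $K$. For power
expansions with unknown exponents, a linear program gives the optimal run length
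up to a constant. As a consequence, one run of length $\eps^{-2-\eta}$, for any
$\eta>0$, suffices for the standard heavy-tailed families, for moving averages and
M/G/1 queues driven by them, and for every integrable semialgebraic integrand.
\end{abstract}

\section{Introduction}
\label{sec: intro}
The user of a stochastic simulation typically specifies an accuracy $\eps$ and an
error probability $\delta$, and wants the run to end as soon as they are met. A
theory of stopping therefore has two tasks. It must show that the reported
interval covers the target, and it must show that the run was not longer than
necessary.

For output with finite variance, both are classical. The rule of Chow and Robbins
\cite{chow} has the nominal asymptotic coverage and uses on the order of
$\eps^{-2}$ observations, the canonical Monte Carlo cost. Glynn and Whitt
\cite{glynn} extended asymptotic validity to general simulation estimators. For
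infinite variance, the first task was recently accomplished by Blanchet, Glynn and
Yang \cite{bgy}, who combine self-normalization with a sequential version of the
subsampling method of \cite{romano}. Their intervals are built around the time
average. If the tail index is $\alpha\in(1,2)$, their run length is, up to a slowly
varying factor,
\begin{align}
    \eps^{-\alpha/(\alpha-1)}.
    \label{eq: stable_cost}
\end{align}
This is $\eps^{-4}$ for $\alpha=4/3$ and $\eps^{-11}$ for $\alpha=1.1$. It leaves
the second task open: how long must a heavy-tailed simulation run?

The literature gives two partial answers. If only a moment of order $\alpha$ is
bounded, then \eqref{eq: stable_cost} is the minimax sample size \cite{devroye},
and the sharp constant at high confidence is now known \cite{vanparys}. If more is
known about the tail, its unobserved part can be extrapolated. Peng \cite{peng},
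Johansson \cite{johansson} and Brahimi et al.\ \cite{brahimi} fit one or two Pareto
terms and prove asymptotic normality under second-order conditions. L\'opez R\'ios
and Conduit \cite{lopez} fit a longer expansion with known exponents. Sasaki and
Ura \cite{sasaki} obtain fast rates for a ratio whose numerator and denominator are
both observed and smoothly related. These papers study particular estimators at a
fixed sample size. To our knowledge, the best possible cost has not been
determined as a function of what is known about the tail.

In this paper, we determine it. Information about the tail is described by a set
$K$ of complex exponents. Informally, $\PB(X>x)$ is a superposition of the powers
$x^{-z}$ with $z\in K$. Our main result, Theorem~\ref{thm: exponent}, states that
the optimal expected run length is
\begin{align*}
    \eps^{-2/\omega+o(1)}\log\frac1\delta,
\end{align*}
where $\omega$ is the harmonic measure of the line $\Re s=\alpha/2$, seen from the
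point $1$ in the complement of $K$. A half-plane gives \eqref{eq: stable_cost}, a
countable set gives the canonical exponent $2$, and the real ray $[\alpha,\infty)$
gives the exponent $\pi/\arccos(2/\alpha-1)$. The cost is attained by a rule with
finite-sample coverage that also adapts to the individual distribution
(Theorem~\ref{thm: general}). For point estimation, no knowledge of $K$ is needed
(Theorem~\ref{thm: universal}).

We also give an explicit procedure for power expansions whose exponents are
unknown. It is optimal up to a constant (Theorem~\ref{thm: lp}), and its estimator
applies to dependent output (Theorem~\ref{thm: dependent}). In the moving-average
and queueing examples of \cite{bgy}, with inputs from any of the usual
heavy-tailed families, it lowers the run length to $\eps^{-2-\eta}$ for any
$\eta>0$.

Several ideas come from earlier work. Bounding a mean through a confidence band
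goes back to Anderson \cite{anderson}, and our band is of Berk--Jones type
\cite{berk}. Comparison with a modulus of continuity is due to Donoho and Liu
\cite{donoho}, with a local version in \cite{cai}. Change-of-measure bounds were
applied to fixed-width intervals in \cite{deep}. Polyanskiy and Wu
\cite{polyanskiy} evaluate moduli by complex analysis in other extrapolation
problems, and the role of harmonic measure in analytic continuation is classical
\cite{ransford,trefethen}. Our least favorable distributions use a variant of
Fekete points for Blaschke products; see \cite{fisher} for the related extremal
problem. The linear program is a stabilized Shanks transformation \cite{shanks},
analyzed by the argument with commuting filters from adaptive denoising
\cite{goldenshluger,juditsky}. Its stopping criterion is in the spirit of
\cite{dagum}.

Section~\ref{sec: pre} defines validity and cost. Section~\ref{sec: frame} contains
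the general rule and the optimal exponent, and Section~\ref{sec: lp} constructs the
explicit procedure. Examples are in Section~\ref{sec: eg}, proofs in
Section~\ref{sec: proofs}, and closing remarks in Section~\ref{sec: conclusion}.

\paragraph{Notation.} A law $F$ has mean $\mu_F$, tail $\bar F(x)=F((x,\infty))$
and characteristic function $\varphi_F$. The empirical law of $X_1,\dots,X_n$ is
$\widehat F_n$. Relative entropy is denoted by $\KL(F\|G)$, and by
$\mathrm{kl}(a,b)$ for Bernoulli laws. The process $W$ is a complex Brownian motion
with $W_0=1$. Positive constants $c,C$ may change from line to line and never
depend on $\eps$, $\delta$ or $n$. Throughout, $0<\delta\le1/4$.

\section{Preliminary}
\label{sec: pre}
Unless stated otherwise, $X_1,X_2,\dots$ are i.i.d.\ with law $F$. A
\emph{procedure} consists of a stopping time $T$ and an estimate $\widehat\mu$
computed at time $T$. Both may use independent randomization. The procedure is
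\emph{$(\eps,\delta)$-valid} on a class $\FM$ if
\begin{align*}
    \PB_F\bigl(T<\infty,\ |\widehat\mu-\mu_F|\le\eps\bigr)\ge1-\delta
    \qquad\text{for every }F\in\FM.
\end{align*}
Some restriction on $\FM$ is unavoidable, since a rare large value can move the
mean without being observed \cite{bahadur}. The benchmark at $F\in\FM$ is
\begin{align*}
    N_F(\eps,\delta):=\inf\{\EB_FT:\ (T,\widehat\mu)\text{ is }
    (\eps,\delta)\text{-valid on }\FM\}.
\end{align*}
The infimum includes procedures that are designed to stop quickly at this one law.

Every real $X$ satisfies
\begin{align*}
    X=(X\vee1)-((-X)\vee1)+\bigl((X\wedge1)\vee(-1)\bigr).
\end{align*}
The last term is bounded, so its mean costs $O(\eps^{-2}\log(1/\delta))$
observations. In Section~\ref{sec: frame} we therefore consider laws on
$[1,\infty)$. For a function $D$ on $[1,\infty)$, define the Mellin transform
\begin{align*}
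    M_D(s):=\int_1^\infty x^{s-1}D(x)\dd x.
\end{align*}
Then $M_{\bar F}(s)=(\EB_FX^s-1)/s$ and $\mu_F=1+M_{\bar F}(1)$.

If $\bar F(x)\asymp x^{-\alpha}$, then $X^s$ has finite variance exactly when
$\Re s<\alpha/2$. The transform can thus be estimated at the canonical rate to the
left of the line $\Re s=\alpha/2$, while the target $s=1$ lies to its right.
Estimating the mean is a problem of analytic continuation from noisy data.

\section{A General Optimal Stopping Rule}
\label{sec: frame}
\subsection{Assumptions}
Define the smoothing operator $SD(x):=\int_0^1D(xe^v)\dd v$.
\begin{asmp}
\label{asmp: model}
The model is a Borel set of laws on $[1,\infty)$ of the form
$\FM=\{F:\|\bar F\|\le1\}$, where $\|\cdot\|$ is a $[0,\infty]$-valued seminorm on
bounded Borel functions. There are $p>1$ and $C_0<\infty$ such that, for all $D$
and $x\ge1$,
\begin{align*}
    |D(x)|\le C_0\|D\|x^{-p},\qquad \|SD\|\le C_0\|D\|.
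\end{align*}
\end{asmp}
The first inequality makes the model uniformly integrable. The second says that
the model is stable under averaging over changes of scale. We call $F\in\FM$
\emph{regular} if $\|\bar F\|<1$ and, for some $c_0>0$,
\begin{align*}
    c_0\le F(\{1\})<1,\qquad xf(x)\ge c_0\bar F(x)\quad\text{for almost every }x>1,
\end{align*}
where $f$ is the density of the absolutely continuous part of $F$. An atom at $1$
arises naturally when $X$ is replaced by $X\vee1$. Regularity is used only for
efficiency.

\subsection{Validity and Efficiency at Stopping Time}
Let
\begin{align*}
    d(F,G):=\sup_{x\ge1}\Bigl|\sqrt{\bar F(x)}-\sqrt{\bar G(x)}\Bigr|,
    \qquad r_n:=\frac1n\log\frac{4n^3}{\delta}.
\end{align*}
Let $I_n$ be the closed convex hull of
$\{\mu_G:G\in\FM,\ d(G,\widehat F_n)^2\le r_n\}$. Its endpoints are universally
measurable because $\FM$ is Borel. Define
\begin{align}
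    T(\eps):=\inf\{n\ge1:\operatorname{length}(I_n)\le2\eps\},
    \qquad \widehat\mu:=\text{midpoint of }I_{T(\eps)}.
    \label{eq: rule}
\end{align}
The empty interval is assigned length $0$ and midpoint $1$.
\begin{thm}
\label{thm: general}
Under Assumption~\ref{asmp: model}, the following conclusions hold.
\begin{enumerate}
\item[(a)] For every $\eps>0$, the rule \eqref{eq: rule} is $(\eps,\delta)$-valid
on $\FM$.
\item[(b)] For each regular $F\in\FM$ there is $c>0$ such that, for all $\eps\le c$
and all $\delta$,
\begin{align*}
    \EB_FT(\eps)\le c^{-1}\log^2(1/\eps)\,N_F(c\eps,\delta).
\end{align*}
\end{enumerate}
\end{thm}
Thus one rule has the best possible exponent at all regular laws simultaneously.
It requires no limit theorem, and the tail index of $F$ may be unknown.

\subsection{The Optimal Exponent}
Fix $\alpha\in(1,2)$. Let $K$ be any closed set, symmetric about the real axis,
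with
\begin{align*}
    \alpha\in K\subset\{\Re s\ge\alpha\}.
\end{align*}
Let $\Omega_K$ be the component of $\mathbb C\setminus K$ containing
$\{\Re s<\alpha\}$. For $B,m\ge1$, let $\FM(K,B,m)$ be the class of laws on
$[1,\infty)$ for which $M_{\bar F}$ extends analytically to $\Omega_K$ and
\begin{align}
    \bar F(x)\le Bx^{-\alpha}\quad(x\ge1),\qquad
    |M_{\bar F}(s)|\le\frac{B}{(1\wedge\operatorname{dist}(s,K))^m}
    \quad(s\in\Omega_K).
    \label{eq: model}
\end{align}
This class contains every law with $\bar F(x)=\int_Kx^{-z}\nu(\mathrm dz)$ for a
complex measure $\nu$ of total variation at most $B$, since then
$M_{\bar F}(s)=\int_K(z-s)^{-1}\nu(\mathrm dz)$. In particular, it contains the
Pareto-type law $F_0$ with $\bar F_0(x)=x^{-\alpha}/2$. Define
\begin{align*}
    \omega(K):=\PB\bigl(W\text{ reaches the line }\Re s=\alpha/2
    \text{ before it hits }K\bigr),
    \qquad \kappa(K):=\frac{2}{\omega(K)}.
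\end{align*}
\begin{thm}
\label{thm: exponent}
The class $\FM=\FM(K,B,m)$ satisfies Assumption~\ref{asmp: model}. Write
$\kappa=\kappa(K)$ and fix $\eta>0$.
\begin{enumerate}
\item[(a)] For all sufficiently small $\eps$ and all $\delta$, the rule
\eqref{eq: rule} satisfies
\begin{align*}
    \sup_{F\in\FM}\EB_FT(\eps)\le\eps^{-\kappa-\eta}\log(1/\delta).
\end{align*}
\item[(b)] For all sufficiently small $\eps$ and all $\delta$,
\begin{align*}
    N_{F_0}(\eps,\delta)\ge\eps^{-\kappa+\eta}\log(1/\delta).
\end{align*}
\item[(c)] Let $(T_\eps,\widehat\mu_\eps)$ be any family of procedures such that
\begin{align*}
    \liminf_{\eps\downarrow0}
    \PB_F\bigl(T_\eps<\infty,\ |\widehat\mu_\eps-\mu_F|\le\eps\bigr)\ge3/4
    \qquad\text{for each fixed }F\in\FM.
\end{align*}
Then there is $F\in\FM$ for which $\PB_F(T_\eps\le\eps^{-\kappa+\eta})$ does not
tend to $1$.
\end{enumerate}
\end{thm}
Part~(c) shows that the exponent is the same under the pointwise asymptotic notion
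of validity used in \cite{chow,glynn,bgy}. The next result evaluates it.
\begin{thm}
\label{thm: values}
We have $2\le\kappa(K)\le\alpha/(\alpha-1)$, with equality on the right if and only
if $K$ contains the line $\Re s=\alpha$. The values in Table~\ref{tab: values} hold.
\end{thm}
\begin{table}[ht]
\centering\small
\begin{tabular}{lllc}
\toprule
$K$ & Typical tail & $\kappa(K)$ & $\alpha=4/3$\\
\midrule
$\{\Re s\ge\alpha\}$ & any $\bar F(x)\le Bx^{-\alpha}$
 & $\alpha/(\alpha-1)$ & $4$\\[2pt]
$[\alpha,\infty)$ & $\int_\alpha^\infty x^{-z}\nu(\mathrm dz)$
 & $\pi/\arccos(2/\alpha-1)$ & $3$\\[2pt]
finite set $\cup\ \{\Re s\ge\gamma\}$ & $\sum_{j\le k}c_jx^{-z_j}+O(x^{-\gamma})$
 & $(2\gamma-\alpha)/(\gamma-1)$ & $5/2$\\[2pt]
countable & $\sum_jc_jx^{-z_j}$, $\sum_j|c_j|\le B$ & $2$ & $2$\\
\bottomrule
\end{tabular}
\caption{Optimal exponents. Here $\gamma>\alpha$, and the last column uses
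$\gamma=\alpha+1$.}
\label{tab: values}
\end{table}
Continuation across any part of the line $\Re s=\alpha$, however small, therefore
gives a polynomial saving. The same saving is available for point estimation
without any input from the user.
\begin{thm}
\label{thm: universal}
There is one sequence of estimators $\widehat\mu_n=\widehat\mu_n(X_1,\dots,X_n)$
such that, for all $\alpha,K,B,m$, all $F\in\FM(K,B,m)$ and all $\eta>0$,
\begin{align*}
    |\widehat\mu_n-\mu_F|=O\bigl(n^{-1/\kappa(K)+\eta}\bigr)
    \qquad\text{almost surely}.
\end{align*}
\end{thm}

\section{Construction of an Explicit Procedure}
\label{sec: lp}
The rule \eqref{eq: rule} solves infinite-dimensional convex programs. We now
construct a finite-dimensional procedure for power expansions. The exponents are
unknown, so the model is not convex. Observations may have either sign.

\subsection{Unknown Exponents}
Let $\psi_u(x):=u\sin(x/u)$. This is a $1$-Lipschitz truncation with
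$|\psi_u(x)|\le|x|\wedge u$. Set
\begin{align*}
    \mu_F(u):=\EB_F\psi_u(X)=u\operatorname{Im}\varphi_F(1/u),
    \qquad V_F(u):=\EB_F[X^2\wedge u^2].
\end{align*}
For $a\in(1,2]$, an integer $m\ge1$, $\gamma\ge2$ and $B>0$, let
$\EM(a,m,\gamma,B)$ be the class of laws with finite mean such that
\begin{align}
    \Bigl|\mu_F(u)-\mu_F-\sum_ju^{1-z_j}P_j(\log u)\Bigr|\le Bu^{1-\gamma},
    \qquad u\ge1,
    \label{eq: expansion}
\end{align}
for some complex $z_j$ with $\Re z_j\ge a$ and some polynomials $P_j$ with
$\sum_j(1+\deg P_j)\le m$. The exponents and polynomials may depend on $F$.

Given numbers $y_0,\dots,y_{2m}$ and $\Lambda\ge1$, consider the linear program
\begin{align}
    \min_{v\in\RB,\ q\in\RB^{m+1}}\ \max_{0\le k\le m}
    \Bigl|\sum_{i=0}^mq_iy_{k+i}-v\Bigr|
    \quad\text{subject to}\quad
    \sum_{i=0}^mq_i=1,\quad\sum_{i=0}^m|q_i|\le\Lambda.
    \label{eq: lp}
\end{align}
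It looks for a filter that makes the sequence nearly constant. Write
$\mathrm{Ext}_{m,\Lambda}(y)$ for the component $v$ of a measurably chosen
minimizer.

\begin{algorithm}[H]
\caption{Sequential stopping with extrapolation}
\label{alg: lp}
\begin{algorithmic}[1]
\REQUIRE Accuracy $\eps$, error probability $\delta$, model parameters
$a,m,\gamma,B$.
\STATE Set $\Lambda=\bigl(\frac{1+2^{1-a}}{1-2^{1-a}}\bigr)^m$,
$\beta=\eps/(4\Lambda^2)$ and $L=\log((4m+3)/\delta)$.
\STATE Set $u=1\vee(B/\beta)^{1/(\gamma-1)}$ and $\bar u=4^mu$.
\STATE Sample until the first $n\ge8L\bar u/\beta$ at which
$\widehat V_n:=\frac1n\sum_{i=1}^n(X_i^2\wedge\bar u^2)$ satisfies
$8L\widehat V_n/n\le\beta^2$. Call this time $T$.
\STATE Set $y_k=\frac1T\sum_{i=1}^T\psi_{2^ku}(X_i)$ for $0\le k\le2m$, and return
$\widehat\mu=\mathrm{Ext}_{m,\Lambda}(y)$.
\end{algorithmic}
\end{algorithm}

\begin{thm}
\label{thm: lp}
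Let $\FM=\EM(a,m,\gamma,B)$.
\begin{enumerate}
\item[(a)] For every $\eps>0$, Algorithm~\ref{alg: lp} is $(\eps,\delta)$-valid on
$\FM$.
\item[(b)] Suppose that $F\in\EM(a,m',\gamma,B/2)$ for some $m'\le m-\gamma/2$, and
that $F$ is in the domain of attraction of a stable law with index
$\alpha\in(1,2)$. Then, for sufficiently small $\eps$ and uniformly in $\delta$,
\begin{align*}
    \EB_FT\asymp N_F(\eps,\delta)\asymp
    \eps^{-2}\,V_F\bigl(\eps^{-1/(\gamma-1)}\bigr)\log(1/\delta).
\end{align*}
\end{enumerate}
\end{thm}
If $\PB_F(|X|>x)\asymp x^{-\alpha}$, the cost in~(b) is of order
$\eps^{-(2\gamma-\alpha)/(\gamma-1)}\log(1/\delta)$. The exponent is the one in the
third row of Table~\ref{tab: values}, although the algorithm knows neither $\alpha$
nor the other exponents.

\subsection{Dependent Output}
Call $F$ \emph{expandable} if it has a finite mean and, for every $\gamma$,
\begin{align}
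    \varphi_F(t)=1+\mathrm i\mu_Ft+\sum_jt^{z_j}P_j(\log t)+O(t^\gamma)
    \qquad\text{as }t\downarrow0,
    \label{eq: expandable}
\end{align}
where the sum is finite, the $P_j$ are polynomials and $\Re z_j>1$. For each
$\gamma\ge2$, such a law belongs to some $\EM(a,m,\gamma,B)$.
\begin{asmp}
\label{asmp: dependent}
The possibly dependent sequence $X_1,X_2,\dots$ and the expandable law $F$ satisfy
\begin{align*}
    \EB\Bigl|\frac1n\sum_{i=1}^n\psi_u(X_i)-\mu_F(u)\Bigr|\le\frac{Cu}{\sqrt n},
    \qquad u\ge1,\ n\ge1.
\end{align*}
\end{asmp}
The inequality concerns only bounded functions of the output. It holds for i.i.d.\
sampling from $F$ with $C=1$.
\begin{thm}
\label{thm: dependent}
Fix $\theta>0$. For $n\ge3$, put $m=\lceil\log\log n\rceil$, $\Lambda=\log n$,
$y_k=\frac1n\sum_{i=1}^n\psi_{2^kn^\theta}(X_i)$ and
$\widetilde\mu_n=\mathrm{Ext}_{m,\Lambda}(y)$. Under
Assumption~\ref{asmp: dependent},
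\begin{align*}
    \EB|\widetilde\mu_n-\mu_F|\le n^{-1/2+\theta+o(1)}.
\end{align*}
In particular, if $\theta<\eta/(4+2\eta)$ and $n=\lceil\eps^{-2-\eta}\rceil$, then
$\PB(|\widetilde\mu_n-\mu_F|\le\eps)\to1$ as $\eps\downarrow0$.
\end{thm}

\section{Examples}
\label{sec: eg}
\subsection{Independent Sampling}
A tail has a \emph{complete expansion} if, for every $\gamma$, it equals a finite
sum $\sum_jx^{-z_j}P_j(\log x)$ plus $O(x^{-\gamma})$ as $x\to\infty$.
\begin{thm}
\label{thm: iid}
The law of $X$ is expandable in each of the following cases.
\begin{enumerate}
\item[(a)] Both $\PB(X>x)$ and $\PB(X<-x)$ have complete expansions with
$\Re z_j>1$.
\item[(b)] $X=g(\mathbf U)$, where $\mathbf U$ is uniform on $(0,1)^k$ and $g$ is
integrable and globally subanalytic, for instance semialgebraic.
\end{enumerate}
\end{thm}
Case~(a) includes the Pareto, Lomax, Burr, Fr\'echet, Student and inverse gamma
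laws with finite mean. Stable laws of index above $1$ are expandable by the form
of their characteristic functions. In case~(b), the estimator sees only the values
of $g$ and is told nothing about its singularities.

The second row of Table~\ref{tab: values} covers tails with no such expansion. An
example is $X=\exp(Z^2/(2\alpha))$ with $Z$ standard normal, which is proportional
to the importance sampling weight for a Gaussian proposal that is too narrow. Here
$\PB(X>x)\le x^{-\alpha}$ and $\EB X^s=(1-s/\alpha)^{-1/2}$, so \eqref{eq: model}
holds with $K=[\alpha,\infty)$.

\subsection{Moving Average Process}
\begin{thm}
\label{thm: ma}
Let $X_i=\sum_{j\ge0}c_j\xi_{i-j}$, where $\sum_j|c_j|^{1/2}<\infty$ and the $\xi_i$
are i.i.d.\ with an expandable law. Then Assumption~\ref{asmp: dependent} holds,
with $F$ the law of $X_1$.
\end{thm}

\subsection{M/G/1 Queueing System}
\begin{thm}
\label{thm: queue}
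Let $X_i$ be the successive delays in an M/G/1 queue with load $\varrho<1$ and
$X_0=0$. Suppose that the service-time tail has a complete expansion with
$\Re z_j>2$. Then Assumption~\ref{asmp: dependent} holds, with $F$ the stationary
delay distribution.
\end{thm}
\begin{rem}
For Pareto service times of index $\alpha_0\in(2,4)$, the run length in \cite{bgy}
is of order $\eps^{-\alpha_0/(\alpha_0-2)}$. By Theorems~\ref{thm: dependent}
and~\ref{thm: queue}, the first $\eps^{-2-\eta}$ delays of the same run suffice.
\end{rem}

\section{Proofs}
\label{sec: proofs}
\subsection{Auxiliary Lemmas}
We use the elementary inequality
\begin{align}
    y-\log(1+y)\le y^2\wedge|y|,\qquad y\ge-1/2.
    \label{eq: log}
\end{align}
It gives $\KL(F\|G)\le\EB_F\,y^2$ whenever $\mathrm dG=(1+y)\dd F$ with $y\ge-1/2$.

\begin{lem}
\label{lem: change}
If $F,G\in\FM$ and $|\mu_F-\mu_G|>2\eps$, then
$N_F(\eps,\delta)\ge\log(1/\delta)/(4\KL(F\|G))$.
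\end{lem}
\begin{proof}
For a valid procedure, the event $A=\{T<\infty,\ |\widehat\mu-\mu_F|\le\eps\}$ has
$\PB_F(A)\ge1-\delta$ and $\PB_G(A)\le\delta$. By Wald's identity, the relative
entropy of the experiment stopped at $T\wedge n$ is $\EB_F[T\wedge n]\KL(F\|G)$.
Apply the data-processing inequality to $A\cap\{T\le n\}$ and let $n\to\infty$.
This gives
$\EB_FT\cdot\KL(F\|G)\ge\mathrm{kl}(1-\delta,\delta)\ge\frac14\log(1/\delta)$.
\end{proof}

\begin{lem}
\label{lem: band}
For every $F$ and $n$, $\PB_F(d(\widehat F_n,F)^2>r_n)\le\delta/(2n^2)$.
\end{lem}
\begin{proof}
By the quantile transformation, the empirical tail can be written as
$G_n(\bar F(x))$, where $G_n(v)$ is the fraction of $n$ independent uniform
variables that are smaller than $v$. Suppose that $\sqrt{G_n(v)}-\sqrt v>\sqrt r$,
and put $k=nG_n(v)$. Then $k/n>r$ and $v<v_k:=(\sqrt{k/n}-\sqrt r)^2$, so
$G_n(v_k)\ge k/n$. For fixed $k$, Chernoff's bound and
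$\mathrm{kl}(a,b)\ge(\sqrt a-\sqrt b)^2$ show that this has probability at most
$e^{-nr}$. A deviation in the other direction is treated in the same way with
$(\sqrt{k/n}+\sqrt r)^2$. Each direction involves at most $n$ values of $k$, and
$2ne^{-nr_n}=\delta/(2n^2)$.
\end{proof}

The next lemma is the classical two-constants theorem.
\begin{lem}
\label{lem: two}
Let $H$ be analytic on an open set $\Omega\ni1$, and let $E\subset\Omega$ be closed.
Suppose that $|H|\le b$ on $\Omega$ and $|H|\le a$ on $E$, where $a,b>0$. If $w$ is
the probability that $W$ hits $E$ before leaving $\Omega$, then
$|H(1)|\le a^wb^{1-w}$.
\end{lem}
\begin{proof}
We may assume $a\le b$. Let $\sigma$ be the hitting time of $E$, and let $\sigma_j$
be the exit times of an exhaustion of $\Omega$ by relatively compact open sets. The
function $g=\log(|H|\vee a)$ is continuous and subharmonic, so
\begin{align*}
    g(1)\le\EB g(W_{\sigma\wedge\sigma_j})
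    \le\PB(\sigma<\sigma_j)\log a+\PB(\sigma\ge\sigma_j)\log b.
\end{align*}
Finally, $\PB(\sigma<\sigma_j)\to w$.
\end{proof}

Let $p\in(1,2)$, $b\ge1$, and let $\Omega\supset\{\Re s<p\}$ be open and connected.
Let $\GM(p,\Omega,b)$ be the class of laws on $[1,\infty)$ such that
$\bar F(x)\le bx^{-p}$ and $M_{\bar F}$ has an analytic extension to $\Omega$ bounded
by $b$. Both this class and $\FM(K,B,m)$ are weakly closed. Indeed, the tail bound
passes to weak limits, the transforms converge in the initial half-plane by
dominated convergence, and Montel's theorem supplies the extension. Let
$w(p,\Omega)$ be the probability that $W$ reaches $\Re s=p/2$ before leaving
$\Omega$.

\begin{lem}
\label{lem: stability}
If $F,G\in\GM(p,\Omega,b)$ and $d(F,G)^2\le r\le1/4$, then
\begin{align*}
    |\mu_F-\mu_G|\le C\bigl(\sqrt r\log(1/r)\bigr)^{w(p,\Omega)},
\end{align*}
where $C$ depends only on $p$ and $b$.
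\end{lem}
\begin{proof}
The difference $D=\bar G-\bar F$ satisfies $|D|\le2\sqrt{r\bar F}+r$ and
$|D(x)|\le bx^{-p}$. The first bound is at most $C\sqrt r\,x^{-p/2}$ for
$x\le r^{-1/p}$. Hence, on the line $\Re s=p/2$,
\begin{align*}
    |M_D(s)|\le C\sqrt r\int_1^{r^{-1/p}}\frac{\mathrm dx}{x}
    +b\int_{r^{-1/p}}^\infty x^{-p/2-1}\dd x\le C\sqrt r\log(1/r).
\end{align*}
Also $|M_D|\le2b$ on $\Omega$ and $M_D(1)=\mu_G-\mu_F$. Apply Lemma~\ref{lem: two}.
\end{proof}

Call $(p,\Omega,b)$ \emph{rational} if $p$ and $b$ are rational and $\Omega$ is the
union of $\{\Re s<p\}$ and finitely many open discs with rational centers and radii.
There are countably many such triples.
\begin{lem}
\label{lem: approx}
For every $\eta>0$ there is a rational triple with
$\FM(K,B,m)\subset\GM(p,\Omega,b)$ and $w(p,\Omega)>\omega(K)-\eta$.
\end{lem}
\begin{proof}
Take rational $p_j\in(1,\alpha)$ increasing to $\alpha$, and enumerate the rational
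discs whose closures lie in $\Omega_K$. Form the union of $\{\Re s<p_j\}$ and the
first $j$ discs, and let $\Omega_j$ be its component containing $1$. The sets
$\Omega_j$ increase to $\Omega_K$, and each has positive distance from $K$. The
required inclusion therefore holds for $(p_j,\Omega_j,b_j)$ with $b_j$ large.

Let $\sigma$ and $\sigma_j$ be the hitting times of the lines $\Re s=\alpha/2$ and
$\Re s=p_j/2$. Almost surely $\sigma_j\downarrow\sigma<\infty$. If $W$ avoids $K$ up
to time $\sigma$, then $W([0,\sigma+t])$ is a compact subset of $\Omega_K$ for some
$t>0$. Hence $W([0,\sigma_j])\subset\Omega_j$ for large $j$. Fatou's lemma gives
$\liminf_jw(p_j,\Omega_j)\ge\omega(K)$.
\end{proof}

The following construction shows that this stability bound has the right exponent
for every $K$.
\begin{lem}
\label{lem: fekete}
For every $\eta>0$ there are $c>0$ and laws $F_\tau\in\FM(K,1,1)$, $0<\tau<1/2$,
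such that
\begin{align*}
    \KL(F_0\|F_\tau)\le\tau^2,\qquad
    \mu_{F_\tau}-\mu_{F_0}\ge c\,\tau^{\omega(K)+\eta}.
\end{align*}
\end{lem}
\begin{proof}
Let $K_R=K\cap\{|s|\le R\}$. The path of $W$ is bounded up to the time at which it
reaches $\Re s=\alpha/2$, so $\omega(K_R)\downarrow\omega(K)$. Fix $R\ge2$ with
$\omega(K_R)\le\omega(K)+\eta/2$. For $z\in K_R$, define
\begin{align*}
    b_z(s):=\frac{s-z}{s+\bar z-\alpha}.
\end{align*}
Its modulus is less than, equal to, or greater than $1$ according as $\Re s$ is
greater than, equal to, or less than $\alpha/2$. Moreover, $|b_z(z')|=|b_{z'}(z)|$.
By compactness,
\begin{align*}
    \rho:=\max\{|b_z(s)|:z\in K_R,\ s\in K_R\cup\{1\}\}\in(0,1).
\end{align*}

\emph{Choice of the exponents.} Maximize
\begin{align*}
    \tau^{-N}\prod_{1\le i<j\le N}|b_{z_i}(z_j)|
\end{align*}
jointly over $N\ge0$ and $z_1,\dots,z_N\in K_R$. The expression is at most
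$\tau^{-N}\rho^{N(N-1)/2}$, which tends to zero, so the maximum is attained. It is
at least $1/\tau>1$. Hence $N\ge1$ and the maximizing points are distinct. Put
$\Pi=\prod_{j=1}^Nb_{z_j}$. Neither deleting nor adding a point increases the
expression, so
\begin{align}
    \prod_{i\ne j}|b_{z_i}(z_j)|\ge\tau\quad(1\le j\le N),
    \qquad |\Pi(z)|\le\tau\quad(z\in K_R).
    \label{eq: fekete}
\end{align}
The first inequality gives $\rho^{N-1}\ge\tau$. To the second we apply
Lemma~\ref{lem: two}, with $\Omega=\{\Re s>\alpha/2\}$ and $E=K_R$. We obtain
\begin{align}
    N\le C\log(1/\tau),\qquad |\Pi(1)|\le\rho\wedge\tau^{1-\omega(K_R)}.
    \label{eq: pi}
\end{align}

\emph{The perturbation.} The rational function $H=\tau(1/\Pi-1)$ vanishes at
infinity and has only the simple poles $z_j$. Thus $H(s)=\sum_jd_j/(z_j-s)$, and
\eqref{eq: fekete} gives
\begin{align*}
    |d_j|=\frac{\tau(2\Re z_j-\alpha)}{\prod_{i\ne j}|b_{z_i}(z_j)|}
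    \le2|z_j|\le2R.
\end{align*}
Define
\begin{align*}
    h(t):=\sum_jd_je^{-z_jt},\qquad
    D(x):=\int_{\log x}^\infty h(t)\dd t=\sum_j\frac{d_j}{z_j}x^{-z_j}.
\end{align*}
Then $\int_0^\infty e^{st}h(t)\dd t=H(s)$ for $\Re s<\alpha$. Also $D(1)=H(0)$ and
$\int_1^\infty D(x)\dd x=H(1)-H(0)$. Since $|1/\Pi(0)|\le1$, we have
$|H(0)|\le2\tau$. Choose $\zeta$ with $|\zeta|=1$ and $\zeta(H(1)-H(0))\ge0$, put
$\lambda=1/(8RN)$, and set
\begin{align*}
    \bar F_\tau(x):=\tfrac12x^{-\alpha}+\lambda\Re\bigl(\zeta D(x)\bigr),
    \qquad x\ge1.
\end{align*}

Under $F_0$, the variable $\log X$ has mass $1/2$ at zero and density
$\frac\alpha2e^{-\alpha t}$ on $(0,\infty)$. The perturbation changes the density by
at most $\lambda|h(t)|\le\frac14e^{-\alpha t}$ and the atom by at most
$\lambda|D(1)|\le\frac14$. Hence $F_\tau$ is a probability law with
$|\mathrm dF_\tau/\mathrm dF_0-1|\le1/2$. Its tail is a combination of powers with
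exponents $\alpha,z_j,\bar z_j\in K$, and the coefficients have total modulus at
most $3/4$. Therefore $F_\tau\in\FM(K,1,1)$.

\emph{Relative entropy.} On the line $\Re s=\alpha/2$ we have
$|H|=\tau|1-\Pi|\le\tau\sum_j|1-b_{z_j}|$, and
\begin{align*}
    \int_\RB|1-b_z(\alpha/2+\mathrm iy)|^2\dd y=4\pi(\Re z-\alpha/2)\le4\pi R.
\end{align*}
Plancherel's theorem gives $\int_0^\infty|h(t)|^2e^{\alpha t}\dd t\le2RN^2\tau^2$. By
\eqref{eq: log},
\begin{align*}
    \KL(F_0\|F_\tau)\le2\lambda^2\int_0^\infty|h(t)|^2e^{\alpha t}\dd t
    +2\lambda^2|H(0)|^2\le(4RN^2+8)\lambda^2\tau^2\le\tau^2.
\end{align*}

\emph{Separation of the means.} By $|1/\Pi(0)|\le1$ and \eqref{eq: pi},
\begin{align*}
    \mu_{F_\tau}-\mu_{F_0}
    =\lambda\tau\Bigl|\frac1{\Pi(1)}-\frac1{\Pi(0)}\Bigr|
    \ge\lambda\tau\,\frac{1-\rho}{|\Pi(1)|}
    \ge\frac{c\,\tau^{\omega(K_R)}}{\log(1/\tau)}
    \ge c\,\tau^{\omega(K)+\eta}.
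\end{align*}
This completes the proof.
\end{proof}

\begin{lem}
\label{lem: filter}
Let $F\in\EM(a,m',\gamma,B)$, $m\ge m'$, $u\ge1$ and
$\Lambda\ge\bigl(\frac{1+2^{1-a}}{1-2^{1-a}}\bigr)^{m'}$. For every
$y\in\RB^{2m+1}$,
\begin{align*}
    |\mathrm{Ext}_{m,\Lambda}(y)-\mu_F|
    \le2\Lambda^2\Bigl(\max_{0\le k\le2m}|y_k-\mu_F(2^ku)|+Bu^{1-\gamma}\Bigr).
\end{align*}
\end{lem}
\begin{proof}
Write $\Delta$ for the quantity in parentheses. With $z_j,P_j$ from
\eqref{eq: expansion} and $\rho_j=2^{1-z_j}$, define
\begin{align*}
    \sum_{i=0}^mq_i^*w^i:=\prod_j\Bigl(\frac{w-\rho_j}{1-\rho_j}\Bigr)^{1+\deg P_j}.
\end{align*}
Then $\sum_iq_i^*=1$ and $\sum_i|q_i^*|\le\Lambda$. The filter $q^*$ annihilates each
sequence $k\mapsto\rho_j^kP_j(\log u+k\log2)$. Consequently,
\begin{align}
    \Bigl|\sum_iq_i^*y_{k+i}-\mu_F\Bigr|\le\Lambda\Delta,\qquad0\le k\le m.
    \label{eq: oracle}
\end{align}
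Since $y$ is real, the two constraints and \eqref{eq: oracle} remain true when $q^*$
is replaced by its real part. Thus a minimizer $(\widehat v,\widehat q)$ of
\eqref{eq: lp} has objective value at most $\Lambda\Delta$. Consider
$\Sigma=\sum_{i,k=0}^m\widehat q_iq_k^*y_{i+k}$. Summing first over $i$ gives
$|\Sigma-\widehat v|\le\Lambda^2\Delta$. Summing first over $k$ and using
\eqref{eq: oracle} gives $|\Sigma-\mu_F|\le\Lambda^2\Delta$.
\end{proof}

\subsection{Proofs for Section~\ref{sec: frame}}
\subsubsection{Proof of Theorem~\ref{thm: general}}
\paragraph*{Proof of (a).} Fix $F\in\FM$ and define
\begin{align*}
    \Delta_F(r):=\sup\{|\mu_G-\mu_F|:G\in\FM,\ d(F,G)^2\le r\}.
\end{align*}
For such $G$ we have $|\bar G(x)-\bar F(x)|\le2\sqrt r\wedge C_0x^{-p}$, so
\begin{align}
    \Delta_F(r)\le Cr^{(p-1)/(2p)}.
    \label{eq: crude}
\end{align}
If $d(\widehat F_n,F)^2\le r_n$, then $I_n$ contains $\mu_F$ and has length at most
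$2\Delta_F(4r_n)$. Suppose that $r\le1/4$ and $\Delta_F(r)\le\eps$. For
$n\ge Cr^{-1}\log(1/(r\delta))$ we have $4r_n\le r$, and Lemma~\ref{lem: band} gives
$\PB_F(T(\eps)>n)\le\delta/(2n^2)$. Hence, with an absolute constant $C$,
\begin{align}
    \EB_FT(\eps)\le Cr^{-1}\log(1/r)\log(1/\delta).
    \label{eq: cost}
\end{align}
By \eqref{eq: crude}, such an $r$ exists, so the rule terminates almost surely. With
probability at least $1-\sum_n\delta/(2n^2)\ge1-\delta$, every $I_n$ contains
$\mu_F$. This proves~(a).

\paragraph*{Proof of (b).} For $0<\theta\le1/2$, let $G_\theta$ have tail
$(1-\theta)\bar F$. Then $G_\theta\in\FM$, and
\begin{align}
    d(F,G_\theta)\le\theta,\qquad
    \mu_F-\mu_{G_\theta}=\theta(\mu_F-1)>0,\qquad
    \KL(F\|G_\theta)\le\theta^2/c_0,
    \label{eq: parametric}
\end{align}
where the last bound follows from \eqref{eq: log}. In particular $\Delta_F(1/4)>0$.
Let $\eps<\Delta_F(1/4)$ be small, and let $r$ be the largest power of $1/2$ with
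$\Delta_F(r)\le\eps$. Then $r\le1/8$ and $\Delta_F(2r)>\eps$, so \eqref{eq: crude}
gives $\log(1/r)\le C\log(1/\eps)$. We will find $G'\in\FM$ such that
\begin{align}
    |\mu_{G'}-\mu_F|\ge c\eps,\qquad\KL(F\|G')\le Cr\log(1/r).
    \label{eq: goal}
\end{align}
Lemma~\ref{lem: change} and \eqref{eq: cost} then prove~(b). If $\sqrt r\ge\eps/10$,
take $G'=G_{\sqrt r}$ and use \eqref{eq: parametric}.

Suppose that $\sqrt r<\eps/10$. Choose $G\in\FM$ with $d(F,G)^2\le2r$ and
$|\mu_G-\mu_F|>\eps$. The difference $D=\bar G-\bar F$ satisfies
\begin{align}
    |D(x)|\le\min\Bigl\{1,\ 3\sqrt r,\ 2\sqrt{2r\bar F(x)}+2r,\ C_0x^{-p}\Bigr\}.
    \label{eq: D}
\end{align}
The law $G$ need not be close to $F$ in relative entropy, so we smooth the
difference. Define
\begin{align*}
    \bar G':=\bar F+\theta SD,\qquad
    \theta:=\frac{c_0}2\wedge\frac{1-\|\bar F\|}{2C_0}.
\end{align*}
In the coordinate $t=\log x$, the signed measure with tail $SD$ and total mass zero
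has an atom $-SD(1)$ at zero and density
\begin{align*}
    h(t)=D(e^t)-D(e^{t+1})\ge-\bar F(e^t).
\end{align*}
In the same coordinate, the absolutely continuous part of $F$ has density
$g(t)\ge c_0\bar F(e^t)$. Thus $G'$ is a probability law with $G'\ge F/2$. It
belongs to $\FM$ because $\|SD\|\le2C_0$. Its mean satisfies
\begin{align*}
    |\mu_{G'}-\mu_F|
    =\theta\Bigl|\int_0^1e^{-v}\int_{e^v}^\infty D(x)\dd x\dd v\Bigr|
    \ge\theta\bigl((1-e^{-1})\eps-3\sqrt r\bigr)\ge\theta\eps/4.
\end{align*}
Since the perturbation has total mass zero, \eqref{eq: log} yields
\begin{align*}
    \KL(F\|G')\le\frac{(SD(1))^2}{c_0}
    +\int_0^\infty\Bigl(\frac{h(t)^2}{g(t)}\wedge|h(t)|\Bigr)\dd t,
\end{align*}
where the integrand is $|h(t)|$ if $g(t)=0$. By \eqref{eq: D}, the first term is at
most $Cr$ and $|h(t)|\le C(\sqrt{r\bar F(e^t)}+r)$. If $\bar F(e^t)\ge r$, then
$h^2/g\le Cr$. Otherwise $|h|\le Cr$. The integral over $t\le\log(1/r)$ is therefore
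at most $Cr\log(1/r)$. The remaining integral is at most $Cr$, since
$|h(t)|\le2C_0e^{-pt}$. This proves \eqref{eq: goal}.\hfill\qedsymbol

\subsubsection{Proof of Theorem~\ref{thm: exponent}}
\paragraph*{Verification of Assumption~\ref{asmp: model}.} Take
\begin{align*}
    \|D\|:=\frac1B\max\Bigl\{\sup_{x\ge1}x^\alpha|D(x)|,\
    \sup_{s\in\Omega_K}(1\wedge\operatorname{dist}(s,K))^m|M_D(s)|\Bigr\},
\end{align*}
with value $+\infty$ if $M_D$ has no analytic extension to $\Omega_K$. For
$v\in[0,1]$, the function $D(\cdot\,e^v)$ has transform
\begin{align*}
    e^{-sv}M_D(s)-\int_0^ve^{s(t-v)}D(e^t)\dd t.
\end{align*}
For $\Re s\ge0$ its modulus is at most $|M_D(s)|+\sup|D|$. For $\Re s<0$, the
defining integral is bounded by $\sup_xx^\alpha|D(x)|$. Averaging over $v$ gives
$\|SD\|\le2\|D\|$. The assumption thus holds with $p=\alpha$ and $C_0=B\vee2$. In the
rest of the proof we may suppose that $\eta<1$.

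\paragraph*{Proof of (a).} By Lemma~\ref{lem: approx}, $\FM\subset\GM(p,\Omega,b)$
for a triple with $w(p,\Omega)(\kappa+\eta/2)>2$. Put $r=\eps^{\kappa+\eta/2}$.
Lemma~\ref{lem: stability} gives $\sup_{F\in\FM}\Delta_F(r)\le\eps$ for small $\eps$.
Now apply \eqref{eq: cost}.

\paragraph*{Proof of (b).} Choose $\eta'>0$ with
$(\omega(K)+\eta')(\kappa-\eta/2)<2$. Apply Lemma~\ref{lem: fekete} with $\eta'$ and
$\tau^2=\eps^{\kappa-\eta/2}$. As $\eps\downarrow0$,
\begin{align}
    \KL(F_0\|F_\tau)\le\eps^{\kappa-\eta/2},\qquad
    (\mu_{F_\tau}-\mu_{F_0})/\eps\to\infty.
    \label{eq: pair}
\end{align}
The claim follows from Lemma~\ref{lem: change}.

\paragraph*{Proof of (c).} Put $n_\eps=\lfloor\eps^{-\kappa+\eta}\rfloor$ and
\begin{align*}
    A_k:=\bigl\{F\in\FM:\ \PB_F(T_\eps\le n_\eps,\
    |\widehat\mu_\eps-\mu_F|\le\eps)\ge2/3\text{ for all }\eps\le1/k\bigr\}.
\end{align*}
If the conclusion fails, then $\FM=\bigcup_kA_k$. The class $\FM$ is convex and
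complete in total variation. Each $A_k$ is closed in this metric. To see this, let
$G_j\in A_k$ converge to $G$. The laws of the first $n_\eps$ observations converge in
total variation, and $\mu_{G_j}\to\mu_G$ by the uniform tail bound. The inequality
defining $A_k$ therefore holds for $G$ with any error radius larger than $\eps$, and
hence with radius $\eps$.

By Baire's theorem, some $A_k$ has an interior point $F$. For a fixed small
$\theta>0$, it then contains $G_\tau=(1-\theta)F+\theta F_\tau$ for all
$0\le\tau<1/2$. Choose $\tau$ as in \eqref{eq: pair}. For small $\eps$ we have
$\mu_{G_\tau}-\mu_{G_0}>2\eps$, so the events appearing in $A_k$ for $G_0$ and for
$G_\tau$ are disjoint. The two laws of the first $n_\eps$ observations must thus have
total variation distance at least $1/3$. By convexity of relative entropy, however,
$n_\eps\KL(G_0\|G_\tau)\le\eps^{\eta/2}\to0$. This contradicts Pinsker's
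inequality.\hfill\qedsymbol

\subsubsection{Proof of Theorem~\ref{thm: values}}
For $\gamma\ge\alpha$, the real Brownian motion $\Re W$ reaches $\alpha/2$ before
$\gamma$ with probability $(\gamma-1)/(\gamma-\alpha/2)$. Almost surely, $W$ avoids a
given countable set not containing $1$. These facts give the general bounds and the
first, third and fourth rows. They also give $\kappa(K)=\alpha/(\alpha-1)$ when $K$
contains the line $\Re s=\alpha$.

If $K$ misses a point of that line, it misses a disc around the point. With positive
probability, $W$ crosses the line inside this disc and then reaches $\Re s=\alpha/2$
for the first time, all without hitting $K$. Hence $\omega(K)>2(\alpha-1)/\alpha$.

Finally, $s\mapsto\arcsin(2s/\alpha-1)$ maps
$\{\Re s>\alpha/2\}\setminus[\alpha,\infty)$ conformally onto the strip
$\{0<\Re z<\pi/2\}$, and sends the line $\Re s=\alpha/2$ to its left side. Conformal
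invariance gives $\omega([\alpha,\infty))=\frac2\pi\arccos(2/\alpha-1)$.
\hfill\qedsymbol

\subsubsection{Proof of Theorem~\ref{thm: universal}}
We intersect confidence intervals, as in Lepski's method \cite{lepski}. Enumerate
the classes $\GM_j=\GM(p_j,\Omega_j,b_j)$ with rational triples. Let $I_{j,n}$ be the
interval $I_n$ computed for $\GM_j$ with $\delta=1/4$. Let $J_n$ be the largest
$J\le n$ such that
\begin{align*}
    [1,\infty)\cap\bigcap_{j\le J:\ I_{j,n}\ne\varnothing}I_{j,n}\ne\varnothing,
\end{align*}
and let $\widehat\mu_n$ be the smallest point of this set for $J=J_n$.

By Lemma~\ref{lem: band} and the Borel--Cantelli lemma, almost surely
$d(\widehat F_n,F)^2\le r_n$ for all large $n$. If $F\in\GM_j$, then
$\mu_F\in I_{j,n}$ for these $n$. If $F\notin\GM_j$, then
$\inf_{G\in\GM_j}d(F,G)>0$ because $\GM_j$ is weakly closed, so $I_{j,n}$ is
eventually empty. It follows that $J_n\to\infty$. For each $j$ with $F\in\GM_j$, both
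$\widehat\mu_n$ and $\mu_F$ therefore lie in $I_{j,n}$ eventually.
Lemma~\ref{lem: stability} bounds their distance by $n^{-w(p_j,\Omega_j)/2+o(1)}$,
and Lemma~\ref{lem: approx} completes the proof.\hfill\qedsymbol

\subsection{Proofs for Section~\ref{sec: lp}}
\subsubsection{Proof of Theorem~\ref{thm: lp}}
Write $V=V_F(\bar u)$ and $n_0=8L\bar u/\beta$.

\paragraph*{Expected run length.} Let $n_1=n_0\vee(16LV/\beta^2)$. For $n\ge n_1$,
the event $T>n$ implies $\widehat V_n-V>n\beta^2/(16L)$. The variance of
$\widehat V_n$ is at most $\bar u^2V/n$, so Chebyshev's inequality gives
$\PB_F(T>n)\le256L^2\bar u^2V/(n^3\beta^4)\le(n_1/n)^3$. Hence $T<\infty$ almost
surely and
\begin{align}
    \EB_FT\le C\Bigl(1+\frac{L\bar u}{\beta}+\frac{LV}{\beta^2}\Bigr).
    \label{eq: lp_cost}
\end{align}

\paragraph*{Proof of (a).} Sample means form a reversed martingale. By Doob's
inequality, the Chernoff and Bernstein bounds for sample size $n$ also bound the
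probability of a deviation at any sample size at least $n$.

Let $n_*=4L\max\{V,\bar u\beta\}/\beta^2$. If $V\le\bar u\beta$, then
$T\ge n_0\ge n_*$. Otherwise, $T<n_*$ implies $\widehat V_n<V/2$ for some $n\ge n_0$.
This has probability at most $\exp(-n_0V/(8\bar u^2))\le e^{-L}$.

For $0\le k\le2m$, the variable $\psi_{2^ku}(X)$ is bounded by $\bar u$ and has
variance at most $V$. The probability that its sample mean has error greater than
$\beta$ at some $n\ge n_*$ is at most
\begin{align*}
    2\exp\Bigl(-\frac{n_*\beta^2}{2V+4\bar u\beta/3}\Bigr)\le2e^{-L}.
\end{align*}
Thus $\max_k|y_k-\mu_F(2^ku)|\le\beta$ outside an event of probability at most
$(4m+3)e^{-L}=\delta$. Since $Bu^{1-\gamma}\le\beta$, Lemma~\ref{lem: filter} then
gives $|\widehat\mu-\mu_F|\le4\Lambda^2\beta=\eps$.

\paragraph*{Proof of (b).} We have $\bar u\asymp\eps^{-1/(\gamma-1)}\le\eps^{-1}$, and
multiplying the argument of $V_F$ by a constant changes its value by a bounded
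factor. The upper bound thus follows from \eqref{eq: lp_cost}. By~(a),
$N_F\le\EB_FT$, so it remains to bound $N_F$ from below.

Let $v=c_1\eps^{-1/(\gamma-1)}$, with $c_1>0$ chosen below, and set
\begin{align*}
    g(x):=\bigl(x-\EB_F[X\mid|X|\le v]\bigr)\mathbf 1\{|x|\le v\},
    \qquad s^2:=\EB_Fg(X)^2=\EB_F[Xg(X)].
\end{align*}
The mean is finite and the tail of $|X|$ is regularly varying with index $-\alpha$.
Karamata's theorem gives $s^2\sim\EB_F[X^2;|X|\le v]\asymp V_F(v)\to\infty$. With
$\lambda=3\eps/s^2$, we have $\sup|\lambda g|\le6\eps v/s^2\to0$. For small $\eps$,
$\mathrm dG=(1+\lambda g)\dd F$ is therefore a probability law with
\begin{align*}
    \mu_G-\mu_F=3\eps,\qquad\KL(F\|G)\le9\eps^2/s^2.
\end{align*}

We check that $G\in\FM$. For $w\ge1$,
\begin{align*}
    \mu_G(w)-\mu_G=\mu_F(w)-\mu_F+\lambda\EB_F\bigl[g(X)(\psi_w(X)-X)\bigr].
\end{align*}
For all real $y$, $\sin y$ differs from its Taylor terms of degree less than $\gamma$
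by at most $C_\gamma|y|^\gamma$. The last term above is therefore a combination of
the powers $w^{1-k}$ with $k$ odd and $3\le k<\gamma$, plus a remainder. There are
fewer than $\gamma/2$ such powers. By the Cauchy--Schwarz inequality, the remainder
is at most
\begin{align*}
    C_\gamma\lambda v^{\gamma-1}\EB_F|Xg(X)|\,w^{1-\gamma}
    \le6C_\gamma c_1^{\gamma-1}w^{1-\gamma}
\end{align*}
for small $\eps$. Choose $c_1$ with $6C_\gamma c_1^{\gamma-1}\le B/2$. Then
$G\in\FM$, and Lemma~\ref{lem: change} gives
$N_F(\eps,\delta)\ge s^2\log(1/\delta)/(36\eps^2)$.\hfill\qedsymbol

\subsubsection{Proof of Theorem~\ref{thm: dependent}}
Choose $\gamma\ge2$ with $\theta(\gamma-1)\ge1/2$, and then $a,m',B$ with
$F\in\EM(a,m',\gamma,B)$. Lemma~\ref{lem: filter} applies for all large $n$. Bounding
the maximum there by a sum gives
\begin{align*}
    \EB|\widetilde\mu_n-\mu_F|
    \le2\Lambda^2\bigl(C(2m+1)4^mn^{\theta-1/2}+Bn^{-1/2}\bigr)
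    =n^{-1/2+\theta+o(1)}.
\end{align*}
The last assertion follows from Markov's inequality, since
$(2+\eta)(1/2-\theta)>1$.\hfill\qedsymbol

\subsection{Proofs for Section~\ref{sec: eg}}
We use the following closure property. If $\varphi$ has expansions of the form
\eqref{eq: expandable} and $\Psi$ is analytic near $1$, then $\Psi\circ\varphi$ has
expansions of the same form, with other constant and linear terms. This follows from
Taylor's theorem, because $\varphi(t)-1=O(t)$ and exponents add under
multiplication.

\subsubsection{Proof of Theorem~\ref{thm: iid}}
\paragraph*{Proof of (a).} We have
\begin{align*}
    \varphi_F(t)-1=\mathrm it\int_0^\infty
    \bigl(e^{\mathrm itx}\PB(X>x)-e^{-\mathrm itx}\PB(X<-x)\bigr)\dd x.
\end{align*}
Fix an integer $N$. Subtract from each tail, on $x\ge1$, enough terms of its
expansion to leave a bounded remainder that is $O(x^{-N-2})$. The Fourier transform
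of the remainder is $N$ times continuously differentiable, so it is a polynomial plus
$O(t^N)$. Up to conjugation, each subtracted term contributes a multiple of
\begin{align*}
    I(t)=\int_1^\infty e^{\mathrm itx}x^{-z}(\log x)^k\dd x
    =t^{z-1}\int_t^\infty e^{\mathrm iy}y^{-z}(\log y-\log t)^k\dd y.
\end{align*}
Expand the last factor by the binomial theorem. The resulting integrals over
$[1,\infty)$ are constants. On $[t,1]$, replace $e^{\mathrm iy}$ by a Taylor
polynomial of sufficiently high degree and integrate its terms exactly. For the
Taylor remainder, write $\int_t^1=\int_0^1-\int_0^t$. This gives
\begin{align*}
    I(t)=t^{z-1}Q(\log t)+\sum_{l=0}^{N}t^lQ_l(\log t)+O(t^N)
\end{align*}
with polynomials $Q,Q_l$. Since $I$ is bounded and $\Re z>1$, the polynomial $Q_0$ is
constant. Multiplying by $\mathrm it$ proves \eqref{eq: expandable}. The linear
coefficient is $\mathrm i\mu_F$ because the mean is finite.

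\paragraph*{Proof of (b).} By the theorem of Comte, Lion and Rolin \cite{comte}, the
volume of the fibers of a globally subanalytic family, where finite, is a polynomial
in finitely many positive globally subanalytic functions of the parameter and their
logarithms. Apply this to the sets $\{g>x\}$ and $\{g<-x\}$. A globally subanalytic
function of one variable has a convergent Puiseux expansion at infinity. Both tails
therefore have complete expansions with rational exponents. Integrability of $g$
forces the leading exponent, and hence every exponent, to exceed $1$. Now
apply~(a).\hfill\qedsymbol

\subsubsection{Proof of Theorem~\ref{thm: ma}}
For small $t>0$, $\log\varphi_F(t)=\sum_j\log\varphi_\xi(c_jt)$. Expand each nonzero
summand in powers and logarithms of $|c_j|t$, taking conjugates if $c_j<0$. The
expansions and their remainders can be summed, because $\sum_j|c_j|<\infty$ and
$\sum_j|c_j|^{\sigma}\,\bigl|\log|c_j|\bigr|^k<\infty$ for $\sigma>1$. Exponentiating
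shows that $F$ is expandable.

Replacing $\xi_l$ by an independent copy $\xi_l'$ changes $\psi_u(X_i)$ by at most
$2u\wedge(|c_{i-l}||\xi_l-\xi_l'|)$, where $c_j=0$ for $j<0$. This has $L^2$ norm at
most $C(u|c_{i-l}|)^{1/2}$. The Efron--Stein inequality gives
\begin{align*}
    \operatorname{Var}\Bigl(\sum_{i=1}^n\psi_u(X_i)\Bigr)
    \le Cu\sum_l\Bigl(\sum_{i=1}^n|c_{i-l}|^{1/2}\Bigr)^2
    \le Cun\Bigl(\sum_j|c_j|^{1/2}\Bigr)^2.
\end{align*}
Since the process is stationary and $u\ge1$, Assumption~\ref{asmp: dependent}
follows.\hfill\qedsymbol

\subsubsection{Proof of Theorem~\ref{thm: queue}}
Let $U$ be a service time. Its equilibrium law $F_e$ has tail
$\int_x^\infty\PB(U>y)\dd y/\EB U$, which has a complete expansion with exponents
$z_j-1$. By Theorem~\ref{thm: iid}(a), $F_e$ is expandable. The Pollaczek--Khinchine
formula $\varphi_F=(1-\varrho)/(1-\varrho\varphi_{F_e})$ and the closure property show
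that $F$ is expandable. Its mean is finite because $\EB U^2<\infty$.

The returns of $(X_i)$ to zero divide the run into i.i.d.\ cycles with lengths
$\tau_k$. The first passage time of a negative-drift random walk below zero has a
finite second moment if the positive part of its increment does
\cite[Chapter~3]{gut}. Hence $\EB\tau_1^2<\infty$. Let $R_k$ be the sum of
$\psi_u(X_i)-\mu_F(u)$ over cycle $k$. Then $|R_k|\le2u\tau_k$, and $\EB R_k=0$ by the
cycle formula for the stationary law. The first $k$ with $\tau_1+\dots+\tau_k\ge n$ is
a stopping time $\nu\le n$, and
\begin{align*}
    \Bigl|\sum_{i=1}^n\bigl(\psi_u(X_i)-\mu_F(u)\bigr)\Bigr|
    \le\Bigl|\sum_{k=1}^{\nu}R_k\Bigr|+2u\max_{k\le n}\tau_k.
\end{align*}
Each term on the right has second moment at most $4u^2n\,\EB\tau_1^2$, the first by
Wald's second identity. This verifies
Assumption~\ref{asmp: dependent}.\hfill\qedsymbol

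\section{Conclusion}
\label{sec: conclusion}
The tail index alone does not determine how long an infinite-variance simulation must
run. The optimal exponent is $2/\omega(K)$, where $K$ is the singular set allowed for
the Mellin transform. It is attained with finite-sample coverage, and it cannot be
improved by asking only for asymptotic coverage. For the usual heavy-tailed input
models, a linear program brings the exponent arbitrarily close to its canonical
value~$2$.

The gain over \eqref{eq: stable_cost} uses more information than a
domain-of-attraction condition, and the finite-sample guarantees require known model
bounds. Our intervals have coverage at least $1-\delta$ rather than exactly
$1-\delta$, and we have not optimized their constants. For dependent output we have
proved only an asymptotic upper bound, under a condition that excludes long memory of
bounded functionals. The optimal exponent when heavy tails and such long memory occur
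together remains open.

\end{document}
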